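\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Da}{\mathsf{D}^{\mathsf{hf}}_{\mathsf{ha}}}
\newcommand{\Db}{\mathsf{D}^{\mathsf{hf}}_{\mathsf{hb}}}
\newcommand{\Dp}{\mathsf{D}_{\mathsf{perf}}}
\newcommand{\op}{^{\mathsf{op}}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rhom}{\operatorname{\mathsf{R}Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
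\newtheorem{notation}[theorem]{Notation}
\newtheorem*{Notes}{Notes}
\swapnumbers
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newenvironment{bfchunk}[1]{\begin{chunk}\textbf{#1}}{\end{chunk}}
\numberwithin{equation}{theorem}

\begin{document}

\title{Contravariant Koszul duality by counting cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a DG algebra over a field, with degreewise finite homology that is
either connected and non-negatively graded, or simply connected and
non-positively graded. A short proof is given of Avramov's theorem that the DG
module $K$ with one-dimensional homology defines a duality between derived
categories of DG modules over $A$ and over $\mathrm{RHom}_A(K,K)$. One tower of
mapping cones constructs $K$, truncates DG modules, and bounds the homology of
their duals. The theorem then follows by biduality. Both cases are treated at
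once, without models, coalgebras, spectral sequences, $t$-structures, or weight
structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is Koszul duality in the derived category $\D(A)$ of left DG
(differential graded) modules over a DG algebra $A$ defined over a field $k$.
Two passages from earlier papers indicate what a proof of such a duality has to
supply.

Keller and Nicol\'as open \cite{KN} with the observation:

\smallskip\noindent
{\footnotesize Finite-dimensional modules over an associative unital algebra may
be described as built up from simple modules or as presented by projective
modules. The interplay between these two descriptions is at the heart of the
interpretation of Koszul duality for dg algebras [\dots]\par}
\smallskip

Fushimi \cite[\S1]{Fu}, who grades cohomologically, points to an obstacle:

\smallskip\noindent
{\footnotesize [\dots] the Koszul dual of a locally finite non-positive dg
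algebra is always locally finite, whereas the Koszul dual of a locally finite
positive dg algebra need not be.\par}
\smallskip

Under connectedness hypotheses a single construction provides both descriptions,
along with the finiteness. It leads to a short proof of the main result of
Avramov \cite[9.1]{Av}, which reads as follows in homological grading.

\begin{main}
Let $A$ be a DG algebra with $\HH_0(A)=k$ and with every $\HH_i(A)$ of finite
rank, for which one of the following conditions holds:
\begin{enumerate}
\item[\rm(p)] $\HH_i(A)=0$ for $i<0$;
\item[\rm(n)] $\HH_i(A)=0$ for $i>0$ and for $i=-1$.
\end{enumerate}

Up to shift and isomorphism, $\D(A)$ contains exactly one object $K$ whose total
homology has rank one. For $E=\rhom_A(K,K)$ the exact functor
\[
\rhom_A(?,K)\colon\Da(A)\op\longrightarrow\Da(E)
\]
is an equivalence, and it induces equivalences
\[
\Db(A)\op\equiv\Dp(E)\qquad\text{and}\qquad\Dp(A)\op\equiv\Db(E)\,.
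\]
\end{main}

Here $\Da(A)$ is the full subcategory of DG modules whose homology is degreewise
of finite rank, and is bounded below in case (p) and bounded above in case (n).
The algebra $E$ turns out to satisfy (n) when $A$ satisfies (p), and (p) when $A$
satisfies (n); the category $\Da(E)$ is formed accordingly. The DG modules with
total homology of finite rank make up $\Db(A)$, and $\Dp(A)$ is the smallest
thick subcategory containing $A$.

The proof has two parts. In Section \ref{S:trunc} we kill part of the homology of
a DG module by attaching free modules, and count how many are used. Four choices
of the part to be killed give the existence and uniqueness of $K$, the fact that
$K$ generates $\Db(A)$, a bound on the homology of $\rhom_A(?,K)$, and
approximations by objects of $\Db(A)$. The rest, in Sections \ref{S:bidual} and
\ref{S:koszul}, is formal. The DG $E$-module $E$ is reflexive with respect to $K$
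by construction, and reflexivity spreads along the chain
\[
{}_EE\ \Longrightarrow\ {}_AK\ \Longrightarrow\ \text{all of }\Da(A)
\ \Longrightarrow\ {}_AA\ \Longrightarrow\ {}_EK\ \Longrightarrow\
\text{all of }\Da(E)\,.
\]
The only outside input consists of the generalities on derived categories listed
in the appendix, which hold for every DG algebra.

The original proof in \cite{Av} goes through DG coalgebras and twisted tensor
products. The closest later work is \cite{Fu}, where a more general theorem is
proved by means of $t$-structures and of the weight structures of \cite{KN}. What
is offered here is a simpler argument for a known result. The Notes that close
each section identify the borrowed ideas, and the last of them compares the
proofs.

\section{Truncations}
\label{S:trunc}

Homology classes can be killed by forming a mapping cone, at the price of creating
new ones. Over a field the new classes can be listed exactly, and conditions (p)
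and (n) both ensure that they lie further out than the old ones.

\begin{notation}
\label{not:type}
Ranks and tensor products are taken over $k$, and $(\shift V)_i=V_{i-1}$. We write
$[M,L]$ for the space of morphisms $M\to L$ in the derived category.

Let $A$ be as in the theorem. We say that $A$ has \emph{type} $\epsilon=1$ in case
(p) and type $\epsilon=-1$ in case (n); if both conditions hold, either sign may be
fixed. An element of degree $i$ is assigned \emph{height} $\epsilon i$. Put
\[
\hgt_AM=\inf\{\epsilon i\mid\HH_i(M)\ne0\}\,.
\]
Thus $M$ lies in $\Da(A)$ when $\HH(M)$ is degreewise finite and
$\hgt_AM>-\infty$.

Define graded vector spaces
\[
J=\bigoplus_{i\ne0}\HH_i(A)\,,\qquad W=\shift J\,,\qquad
T=\bigoplus_{p\ge0}W^{\otimes p}\,.
\]
In either case the vanishing hypothesis says that \emph{$J$ and $W$ lie in
positive heights}. Consequently $T$ is degreewise finite, lies in non-negative
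heights, and has $T_0=k$.
\end{notation}

\begin{bfchunk}{Tails.}
Let $n$ be an integer. An \emph{$n$-tail} of $\HH(M)$ is a graded subspace $U$ that
is zero in heights $<n$ and is all of $\HH(M)$ in heights $>n$; nothing is required
in height $n$. Since $J$ raises heights, $U$ is an $\HH(A)$-submodule.
\end{bfchunk}

\begin{lemma}
\label{lem:key}
For each $M$ in $\Da(A)$ and each $n$-tail $U$ of $\HH(M)$ there is an exact
triangle $P\to M\to Q\to\shift P$ with the following properties.
\begin{enumerate}[\rm(1)]
\item It induces isomorphisms $\HH(P)\cong U$ and $\HH(M)/U\cong\HH(Q)$.
\item Every DG module $L$ with $\HH(L)\cong\shift^ik$ satisfies
\[
\rank\Coker\big([Q,L]\to[M,L]\big)\le\rank\,(T\otimes U)_i\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{ch:free}, the inclusion $U\subseteq\HH(M)$ defines a morphism
$A\otimes U\to M$; let $M^1$ be its cone. In homology this morphism is the
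multiplication $\HH(A)\otimes U\to\HH(M)$. The image is $U$, onto which
$1\otimes U$ maps bijectively, so the kernel is isomorphic to $J\otimes U$. Hence
there is an exact sequence of graded vector spaces
\[
0\to\HH(M)/U\to\HH(M^1)\to W\otimes U\to0\,.
\]
Its left-hand term lies in heights $\le n$ and its right-hand term in heights
$>n$. The part $U^1$ of $\HH(M^1)$ in heights $>n$ is therefore isomorphic to
$W\otimes U$. It is again an $n$-tail, so we can iterate. With $(M^0,U^0)=(M,U)$
we get exact triangles
\begin{equation}
\label{eq:tower}
A\otimes U^p\to M^p\to M^{p+1}\to\shift(A\otimes U^p)
\qquad\text{with}\qquad U^p\cong W^{\otimes p}\otimes U\,.
\end{equation}
Let $Q$ be the homotopy colimit of the $M^p$, see \ref{ch:hocolim}, and define $P$
by completing $M\to Q$ to an exact triangle.

(1) For $p\ge1$ the map $\HH(M^p)\to\HH(M^{p+1})$ is bijective in heights $\le n$
and zero in heights $>n$. Thus $\HH(M)\to\HH(Q)$ is surjective with kernel $U$.

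(2) From \eqref{eq:tower} and \ref{ch:free} we obtain exact sequences
\[
[M^{p+1},L]\to[M^p,L]\to\Hom_k(U^p_i,k)\,,
\]
so the first map has corank at most $\rank U^p_i$. As $U^p$ lies in heights
$\ge n+p$, there is a $q\ge0$ with $U^p_i=0$ for all $p\ge q$. Each morphism
$M^q\to L$ then extends successively to all later $M^p$, and hence to $Q$. So
$[Q,L]$ and $[M^q,L]$ have the same image in $[M,L]$. Coranks are subadditive under
composition, so the codimension of that image is at most
$\sum_{p<q}\rank U^p_i=\rank\,(T\otimes U)_i$.
\end{proof}

\begin{proposition}
\label{prop:K}
There is a DG $A$-module $K$ with $\HH(K)\cong k$. For any such $K$ the following
hold.
\begin{enumerate}[\rm(1)]
\item Every $L$ with $\rank\HH(L)=1$ is isomorphic in $\D(A)$ to a shift of $K$.
\item The smallest thick subcategory of $\D(A)$ containing $K$ is $\Db(A)$.
\item For $M$ in $\Da(A)$ and each $i$ one has
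$\rank\,[M,\shift^iK]\le\rank\,(T\otimes\HH(M))_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{lem:key} with $M=A$ and $U=J$ gives a morphism $A\to Q$ with
$\HH(Q)\cong k$, which proves existence.

(1) After a shift we may assume $\HH(L)\cong k$. Choose $A\to L$ non-zero in
homology. Since $(T\otimes J)_0=0$, it factors through $Q$ by
Lemma \ref{lem:key}(2). The resulting morphism $Q\to L$ is non-zero in homology, so
it is an isomorphism. The same applies with $K$ in place of $L$.

(2) The subcategory $\Db(A)$ is thick and contains $K$. If $\HH(M)$ has finite rank
$r>0$, then it has a tail of codimension one, obtained by replacing its non-zero
component of least height with a hyperplane. In the corresponding triangle
$P\to M\to Q\to\shift P$ the object $Q$ is a shift of $K$ by (1), and
$\rank\HH(P)=r-1$. Induction on $r$ finishes the argument.

(3) Apply Lemma \ref{lem:key} with $U=\HH(M)$, which forces $Q\simeq0$.
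\end{proof}

\begin{Notes}
The existence and uniqueness of $K$ are due to Dwyer, Greenlees and Iyengar
\cite[3.2, 3.3, 3.9]{DGI}, who truncate by attaching cells; see also Pauksztello
\cite{Pa}. The tower \eqref{eq:tower}, and the extension of morphisms along it, are
adapted from the proof of \cite[4.1]{KN}; for Proposition \ref{prop:K}(2) compare
\cite[5.6]{KN}. When $U=\HH(M)$ the tower is an Adams resolution in the sense of
\cite{Ch}, with the same cells as the bar resolution of $\HH(M)$. The inequality in
Proposition \ref{prop:K}(3) is a form of Serre's bound on Poincar\'e series, which
is usually read off a spectral sequence. The point of Lemma \ref{lem:key} is that
identifying $U^p$ for an arbitrary tail yields all of these facts together, for
both types.
\end{Notes}

\section{Biduality}
\label{S:bidual}

The endomorphism algebra of $K$ also acts on $K$, so duals can be formed in two
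directions. We check that Section \ref{S:trunc} applies to both algebras, and
record the formal properties of double duals.

\begin{notation}
\label{not:I}
From now on $A$ has type $\epsilon$, $K$ is any semifree DG $A$-module with
$\HH(K)\cong k$, and $E=\Hom_A(K,K)$. The two actions make $K$ a left DG module
over $A\otimes E$. Using \ref{ch:res}, fix a quasi-isomorphism
$\iota\colon K\to I$ of DG $A\otimes E$-modules with $I$ homotopically injective.
\end{notation}

\begin{bfchunk}{Duals.}
\label{ch:duals}
The \emph{duals} of a DG $A$-module $M$ and of a DG $E$-module $N$ are
\[
\FF M=\Hom_A(M,I)\qquad\text{and}\qquad\GG N=\Hom_E(N,I)\,,
\]
with $E$, respectively $A$, acting through $I$. As
$\FF M\cong\Hom_{A\otimes E}(M\otimes E,I)$ and $k$ is a field, $\FF$ preserves
quasi-isomorphisms; so does $\GG$, by symmetry. In other words, $I$ is
homotopically injective over each algebra, and we have exact functors
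\[
\FF=\rhom_A(?,K)\colon\D(A)\op\to\D(E)\,,\qquad
\GG=\rhom_E(?,K)\colon\D(E)\op\to\D(A)\,.
\]
This agrees with the definition by semifree resolutions $M'\to M$, in view of the
natural $E$-linear quasi-isomorphisms
$\Hom_A(M',K)\to\FF M'\leftarrow\FF M$. In particular,
\begin{equation}
\label{eq:values}
\FF K\simeq E\,,\qquad\FF A\cong I\,,\qquad\GG E\cong I\,.
\end{equation}
\end{bfchunk}

\begin{lemma}
\label{lem:type}
The DG algebra $E$ has type $-\epsilon$. The functor $\FF$ takes $\Da(A)$ into
$\Da(E)$, the functor $\GG$ takes $\Da(E)$ into $\Da(A)$, and on these categories
\[
\hgt_E\FF M\ge\hgt_AM\qquad\text{and}\qquad\hgt_A\GG N\ge\hgt_EN\,.
\]
\end{lemma}

\begin{proof}
We have $\HH_{-i}(\FF M)\cong[M,\shift^iK]$, so Proposition \ref{prop:K}(3) reads
\begin{equation}
\label{eq:bound}
\rank\HH_{-i}(\FF M)\le\rank\,(T\otimes\HH(M))_i\,.
\end{equation}
For $M=K$ this is $\rank\HH_{-i}(E)\le\rank T_i$. Thus $\HH(E)$ is degreewise
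finite, and $\HH_0(E)=k$ because $K\not\simeq0$. If $A$ satisfies (p), then $T$
lies in degrees $0$ and $\ge2$, so $E$ satisfies (n). If $A$ satisfies (n), then
$T$ lies in degrees $\le0$, so $E$ satisfies (p).

For any $M$ in $\Da(A)$ the right-hand side of \eqref{eq:bound} is finite, and it
vanishes when $\epsilon i<\hgt_AM$. Over $E$ the degree $-i$ has height
$\epsilon i$, so the assertions on $\FF$ follow. Those on $\GG$ follow in the same
way from Proposition \ref{prop:K}(3), now applied to the DG algebra $E$ and its DG
module $I$.
\end{proof}

\begin{bfchunk}{Evaluation maps.}
The formula $\delta(x)(f)=(-1)^{|x||f|}f(x)$ defines natural morphisms of DG
modules
\[
\delta^M\colon M\to\GG\FF M\qquad\text{and}\qquad
\delta^N\colon N\to\FF\GG N\,.
\]
They are compatible with shifts and mapping cones, so they induce morphisms of
exact functors on derived categories. A DG module over either algebra is
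\emph{reflexive} if its evaluation map is a quasi-isomorphism.
\end{bfchunk}

\begin{lemma}
\label{lem:refl}
Reflexivity has the following properties.
\begin{enumerate}[\rm(1)]
\item Over either algebra the reflexive DG modules form a thick subcategory.
\item The dual of a reflexive DG module is reflexive.
\item The DG $E$-module $E$ is reflexive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from the five lemma and the additivity of $\FF$ and $\GG$.

(2) The definition gives $\FF(\delta^M)\circ\delta^{\FF M}=\id$ and
$\GG(\delta^N)\circ\delta^{\GG N}=\id$, and both functors preserve
quasi-isomorphisms.

(3) Once $\GG E$ is identified with $I$, the map $\delta^E$ sends $e$ to
multiplication by $e$ on $I$. As $\iota$ is $E$-linear, the composition
\[
\Hom_A(K,K)=E\xrightarrow{\ \delta^E\ }\Hom_A(I,I)
\xrightarrow{\ \FF(\iota)\ }\Hom_A(K,I)
\]
equals $\Hom_A(K,\iota)$. This is a quasi-isomorphism because $K$ is semifree.
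Since $\FF(\iota)$ is a quasi-isomorphism as well, so is $\delta^E$.
\end{proof}

\begin{Notes}
Lemma \ref{lem:refl} is the usual formalism of duality with respect to a bimodule;
see \cite[\S20]{AF} for rings and \cite[\S10]{Sa} for DG algebras. The condition
$\HH_{-1}(A)=0$ in (n), which keeps $W$ out of height zero, cannot be omitted from
Lemma \ref{lem:type}: for $A=k[y]/(y^2)$ with $|y|=-1$ one has
$\HH_0(E)\cong k[\![x]\!]$; see \cite[\S1]{Fu}.
\end{Notes}

\section{Koszul duality}
\label{S:koszul}

Proposition \ref{prop:K} establishes the first assertion of the theorem in the
introduction. Replacing $K$ by $\shift^jK$ changes $E$ only by an isomorphism and
composes $\FF$ with $\shift^j$, so the remaining assertions are contained in the
next result.

\begin{theorem}
\label{thm:main}
In the notation of \textup{\ref{not:I}} and \textup{\ref{ch:duals}}, all objects of
$\Da(A)$ and of $\Da(E)$ are reflexive. Hence
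\[
\FF\colon\Da(A)\op\longrightarrow\Da(E)
\]
is an exact equivalence, with quasi-inverse given by $\GG$. It induces equivalences
\[
\Db(A)\op\equiv\Dp(E)\qquad\text{and}\qquad\Dp(A)\op\equiv\Db(E)\,.
\]
\end{theorem}

Reflexivity needs to be tested on one DG module only.

\begin{lemma}
\label{lem:wayout}
If $I$ is reflexive over $A$, then so is every $M$ in $\Da(A)$. The same holds with
$E$ in place of $A$.
\end{lemma}

\begin{proof}
Fix a degree $i$ and an integer $n>|i|$. Let $P\to M\to Q\to\shift P$ be the
triangle that Lemma \ref{lem:key} attaches to the part of $\HH(M)$ in heights $>n$,
and consider the commutative square
\[
\begin{CD}
\HH_i(M)@>>>\HH_i(Q)\\
@V{\HH_i(\delta^M)}VV @VV{\HH_i(\delta^Q)}V\\
\HH_i(\GG\FF M)@>>>\HH_i(\GG\FF Q)
\end{CD}
\]
As $\HH(Q)$ has finite rank, Proposition \ref{prop:K}(2) and
Lemma \ref{lem:refl}(1) show that $Q$ is reflexive, so the right-hand map is
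bijective. Lemma \ref{lem:type} gives $\hgt_A\GG\FF P\ge\hgt_AP>n$. Thus $P$ and
$\GG\FF P$ have no homology in degrees $i$ and $i-1$, so both horizontal maps are
bijective. It follows that $\HH_i(\delta^M)$ is bijective.

By Lemma \ref{lem:type}, the results just used are also valid over $E$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
We use Lemma \ref{lem:refl} and \eqref{eq:values}. Since $E$ is reflexive, its dual
$\GG E\cong I$ is reflexive over $A$. By Lemma \ref{lem:wayout} every object of
$\Da(A)$ is reflexive. One such object is $A$, so its dual $\FF A\cong I$ is
reflexive over $E$. By Lemma \ref{lem:wayout} again, every object of $\Da(E)$ is
reflexive. Thus $\FF$ and $\GG$, which map these two categories into each other by
Lemma \ref{lem:type}, are quasi-inverse on them.

Both categories are thick, so for each $M$ in $\Da(A)$ the equivalence matches the
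thick subcategory generated by $M$ with the one generated by $\FF M$. By
\eqref{eq:values} and Proposition \ref{prop:K}(2), the choice $M=K$ matches
$\Db(A)$ with $\Dp(E)$, and the choice $M=A$ matches $\Dp(A)$ with $\Db(E)$.
\end{proof}

\begin{remark}
\label{rem:dc}
The map $\delta^A$ is the morphism of DG algebras $A\to\Hom_E(I,I)$ given by the
action of $A$. The proof thus also shows that $A$ is quasi-isomorphic to its double
Koszul dual $\rhom_E(K,K)$.
\end{remark}

\begin{Notes}
Avramov \cite{Av} replaces $A$ by a degreewise finite augmented model, constructs an
equivalence from twisted tensor products with a DG coalgebra and from their vector
space duals, and then identifies it with $\rhom_A(?,K)$. That route gives explicit
chain-level formulas for the functors, which the present one does not.

Keller and Nicol\'as \cite[6.4]{KN} prove that $\rhom_A(?,K)$ is fully faithful on
$\Dp(A)$, for a class of algebras that includes case (n), by expressing morphism
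spaces as limits of colimits over truncations. Lemma \ref{lem:wayout} rests on the
same idea of approximation, in the form of the way-out argument of
\cite[I.7.1]{Ha}. Applied to evaluation maps it requires one truncation for each
degree and no passage to a limit.

Fushimi \cite{Fu} proves the three equivalences without assuming connectedness, and
also obtains an adjunction and the double duality of Remark \ref{rem:dc}; for the
latter see also \cite{Bo}. That more general theorem is not reproved here. The
groundwork for it in \cite[\S3]{Fu} treats the two sides separately, one through
the standard $t$-structure and the other through the weight structure of \cite{KN}.
It includes criteria that recover the finiteness of a DG module from that of its
dual. On the side of (n), it approaches the finiteness of $\HH(E)$ through injective
cogenerators in the heart of a further $t$-structure, on $\Dp(A)$. For Avramov's
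theorem Lemma \ref{lem:key} replaces all of this: finiteness is the inequality
\eqref{eq:bound}, and essential surjectivity is a second application of the lemma
that gives full faithfulness.
\end{Notes}

\appendix

\section{Derived categories}

The facts below hold over an arbitrary DG $k$-algebra $B$. For \ref{ch:free} and
\ref{ch:res} see \cite[\S\S3--4]{Ke}. Homomorphisms of left DG modules obey the sign
rule $f(bm)=(-1)^{|f||b|}bf(m)$, and $\Hom_B(M,L)$ denotes the complex that they
form.

\begin{bfchunk}{Free modules.}
\label{ch:free}
The category $\D(B)$ is triangulated, and direct sums are coproducts in it. Homology
takes exact triangles to long exact sequences, commutes with direct sums, and
detects isomorphisms. A full triangulated subcategory is \emph{thick} if it is
closed under isomorphisms and direct summands.

For a graded vector space $V$, the assignment $f\mapsto\HH(f)|_{1\otimes V}$
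identifies $[B\otimes V,L]$ with the space of $k$-linear maps $V\to\HH(L)$ of degree
zero.
\end{bfchunk}

\begin{bfchunk}{Resolutions.}
\label{ch:res}
Every DG module $M$ admits quasi-isomorphisms $M'\to M\to M''$ with $M'$ semifree
and $M''$ homotopically injective. The latter condition means that $\Hom_B(?,M'')$
preserves quasi-isomorphisms. The former is used only through its consequence that
$\Hom_B(M',?)$ preserves them. If $M$ is semifree or $L$ is homotopically injective,
then $\HH_{-i}(\Hom_B(M,L))\cong[M,\shift^iL]$.
\end{bfchunk}

\begin{bfchunk}{Homotopy colimits.}
\label{ch:hocolim}
Following \cite{BN}, the homotopy colimit $Q$ of a sequence $M^0\to M^1\to\cdots$ in
$\D(B)$ is defined by an exact triangle
\[
\bigoplus_pM^p\xrightarrow{\ 1-s\ }\bigoplus_pM^p\longrightarrow Q
\longrightarrow\shift\bigoplus_pM^p\,,
\]
where $s$ is given by the maps of the sequence. As $\HH(1-s)$ is injective, $\HH(Q)$
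is its cokernel, which is the colimit of the $\HH(M^p)$. A compatible family of
morphisms $M^p\to L$ annihilates $1-s$, so it is induced by some morphism $Q\to L$.
\end{bfchunk}

\end{document}
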